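\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper,left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bG}{\overline{G}}
\newcommand{\bP}{\overline{P}}

\title[Shunkov's question on the Brauer--Suzuki theorem]{Shunkov's question on the Brauer--Suzuki theorem for periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem 4.75 of the Kourovka Notebook, due to V.\,P.~Shunkov, asks whether an involution of a periodic group $G$ with locally cyclic or generalized quaternion Sylow $2$-subgroups must be central modulo $O_{2'}(G)$. We give counterexamples for every $2$-group $S\ne1$ of these types. They are infinite two-generator simple periodic groups that contain $S$ and whose $2$-subgroups all embed in $S$. Moreover, all their proper subgroups, and in particular the centralizers of involutions, are locally finite.
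\end{abstract}

\maketitle

\section{Introduction}

Problem~4.75 of the Kourovka Notebook \cite{KN}, contributed by V.\,P.~Shunkov, asks the following: \textit{Let $G$ be a periodic group with an involution $i$, and suppose that the Sylow $2$-subgroups of $G$ are locally cyclic or generalized quaternion. Does $iO_{2'}(G)$ always lie in the centre of $G/O_{2'}(G)$?}

For finite groups the answer is yes, by Burnside's transfer theorem in the cyclic case and by the Brauer--Suzuki theorem \cite{BS} in the quaternion case. Both are special cases of Glauberman's $Z^*$-theorem. A.\,I.~Sozutov and E.\,B.~Durakov \cite{SD} proved that the $Z^*$-theorem fails for periodic groups, and they recorded the two special cases as unsettled.

We answer Shunkov's question in the negative for every type of Sylow subgroup that it allows.

\begin{thm}\label{main}
Let $S\neq1$ be a locally cyclic or generalized quaternion $2$-group, finite or infinite. There is an infinite simple periodic group $G$ such that $G$ contains $S$ and every $2$-subgroup of $G$ embeds in $S$. In particular, the Sylow $2$-subgroups of $G$ are locally cyclic or generalized quaternion, $O_{2'}(G)=1$, and no involution of $G$ is central. If $S$ is finite or locally cyclic, then all Sylow $2$-subgroups of $G$ are isomorphic to $S$.
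\end{thm}

Here a Sylow $2$-subgroup is a maximal $2$-subgroup, and $O_{2'}(G)$ is the largest normal subgroup of $G$ without involutions. A subgroup $P\le G$ is \emph{malnormal} if $P\cap gPg^{-1}=1$ for all $g\notin P$. It is \emph{almost malnormal} if all these intersections are finite.

Involutions give periodic groups some of the rigidity of finite groups. Any two of them generate a finite dihedral group, and by a theorem of Shunkov \cite{Sh} a periodic group in which some involution has finite centralizer is locally finite. Thus the monsters of A.\,Yu.~Ol'shanskii \cite{O}, whose proper subgroups are all finite, cannot have noncentral involutions. In any construction of a finitely generated infinite periodic group, the centralizer of an involution has to become infinite.

Other parts of the finite theory are known to fail. For example, V.\,D.~Mazurov, Ol'shanskii and Sozutov \cite{MOS} showed that the Baer--Suzuki theorem does not extend to periodic groups. Closest to our setting is the work of M.~Amelio, S.~Andr\'e and K.~Tent \cite{AAT} and of Amelio \cite{Am}. They use small cancellation to give odd order to products of involutions, and they obtain non-split sharply $2$-transitive groups, which in \cite{Am} have bounded exponent. These groups contain no four-groups. Some of them may be counterexamples for particular $S$, although we have not seen this stated. Our construction treats all $S$ and keeps the centralizer of the involution locally finite. Theorem~\ref{main} is a consequence of the following more precise statement.

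\begin{thm}\label{struct}
Let $S$ be as in Theorem~\ref{main} and let $p$ be an odd prime. There is an infinite two-generator simple periodic group $G$ with an involution $i$ such that
\begin{enumerate}
\item all involutions of $G$ are conjugate to $i$;
\item the centralizer $C=C_G(i)$ is malnormal, and $C\cong O\rtimes S$, where $O$ is a locally finite $p$-group;
\item every element of $G$ is a $p$-element or is conjugate to an element of $C$;
\item every proper subgroup of $G$ is locally finite.
\end{enumerate}
\end{thm}

One step of our construction parallels V.\,S.~Atabekyan's solution \cite{At} of Mazurov's problem on fixed points of automorphisms of free Burnside groups. There the exponent imposed on an element depends on its image in a fixed finite quotient. The quotient survives, its kernel acquires a prescribed odd period, and the result is read off from the centralizers of the group obtained. A simple group has no such quotient, so we apply a similar rule only inside the centralizer of the involution. Each time a product of two involutions is given odd order, the centralizer gains one free letter. We show that the enlarged centralizer is malnormal and maps onto a finite subgroup of $S$. We then make it finite again, turning the kernel of this map into a $p$-group. Dehn fillings of hyperbolic groups take the place of the graded presentations used in \cite{At}.

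Section~\ref{s2} lists the results that we quote. In Section~\ref{s3} we compute centralizers of elements of prime order in a Dehn filling. Section~\ref{s4} introduces the class of groups in which the induction runs, and Section~\ref{s5} contains the main step, the treatment of dihedral subgroups. The group $G$ is built in Section~\ref{s6}. Theorems~\ref{struct} and~\ref{main} are proved in Sections~\ref{s7} and~\ref{s8}.

\section{Quotients of hyperbolic groups}\label{s2}

A group is \emph{elementary} if it is virtually cyclic. We use the following standard properties of a hyperbolic group $G$ (see \cite[Ch.~III.$\Gamma$]{BH} and \cite{O93}).
\begin{itemize}
\item There are finitely many conjugacy classes of finite subgroups.
\item Centralizers of elements are quasiconvex.
\item An infinite elementary subgroup lies in a unique maximal elementary subgroup, which is quasiconvex and almost malnormal. In particular, the centralizer of an element of infinite order is elementary.
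\item If $G$ is non-elementary, then its elementary normal subgroups are finite.
\end{itemize}

\begin{lem}[{cf. \cite[Theorem~1.1]{Os07}, \cite[Theorem~2.5]{Su}}]\label{fill}
Let $G$ be a non-elementary hyperbolic group and let $P\ne G$ be an infinite quasiconvex almost malnormal subgroup. There is a finite set $F\subset P\setminus\{1\}$ with the following property. Let $N$ be a normal subgroup of finite index in $P$ that does not meet $F$, and let $K$ be its normal closure in $G$. Then
\begin{enumerate}
\item $P\cap K=N$, and $G/K$ is a non-elementary hyperbolic group;
\item $K$ is the free product of the subgroups $gNg^{-1}$, where $g$ runs over a suitable left transversal of $PK$ in $G$.
\end{enumerate}
\end{lem}

We call such subgroups $N$ \emph{deep}. The quoted theorems apply because $G$ is hyperbolic relative to $P$ \cite[Theorem~7.11]{Bo}. To see that $G/K$ is non-elementary, add two infinite maximal elementary subgroups to the peripheral structure \cite{Os06} and fill them trivially. They embed in $G/K$, and their images have finite intersection.

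\begin{lem}[{cf. \cite[Theorems~1 and~2]{O93}, \cite[Theorem~1]{Mi}}]\label{olsh}
Let $G$ be a hyperbolic group, let $M\subset G$ be finite, and let $H\le G$ be a non-elementary subgroup that normalizes no nontrivial finite subgroup of $G$. There is an epimorphism $\varepsilon$ from $G$ onto a non-elementary hyperbolic group $G'$ such that
\begin{enumerate}
\item $\varepsilon(H)=G'$, and $\varepsilon$ is injective on $M$;
\item elements of $M$ whose images are conjugate in $G'$ are conjugate in $G$;
\item $C_{G'}(\varepsilon(a))=\varepsilon(C_G(a))$ for all $a\in M$;
\item every element of finite order in $G'$ is the image of an element of finite order.
\end{enumerate}
\end{lem}

In a $G$-CW complex, an element that preserves a cell fixes it pointwise.

\begin{lem}[{cf. \cite{MS}}]\label{rips}
For every hyperbolic group $G$ there is a finite-dimensional $G$-CW complex $Z$ with finite stabilizers in which the fixed set of every finite subgroup, including the trivial one, is contractible.
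\end{lem}

\begin{lem}[{Smith; cf. \cite[Ch.~VII, \S10]{Br}}]\label{smith}
Let $\langle x\rangle$ have prime order $r$, and let $W$ be a finite-dimensional $\langle x\rangle$-CW complex with the $\mathbb F_r$-homology of a point. Then the fixed set $W^x$ also has the $\mathbb F_r$-homology of a point.
\end{lem}

\section{Elements of prime order in a filling}\label{s3}

In this section $G$, $P$, $N$ and $K$ are as in Lemma~\ref{fill}. We also assume that $P$ is virtually free and that $N$ is torsion-free. Then $N$ and $K$ are free groups. Put $\bG=G/K$ and $\bP=P/N\le\bG$, and write $\bar g$ for the image of $g\in G$.

Let $x\in\bG$ have prime order $r$. A \emph{lift} of $x$ is an element of order $r$ in $G$ whose image is $x$. Define a bipartite graph $\Theta(x)$ as follows.
\begin{itemize}
\item The vertices \emph{of the first kind} are the $K$-conjugacy classes $[y]$ of lifts $y$ of $x$.
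\item The vertices \emph{of the second kind} are the cosets $\bar g\bP$ with $x\in\bar g\bP\bar g^{-1}$.
\item The edges are the $K$-orbits of pairs $(gP,y)$, where $y$ is a lift of $x$ lying in $gPg^{-1}$. Such an edge joins $[y]$ to $\bar g\bP$.
\end{itemize}
Since $K\cap gPg^{-1}=gNg^{-1}$, the edges at $\bar g\bP$ correspond to the $gNg^{-1}$-conjugacy classes of lifts lying in $gPg^{-1}$. The group $C_{\bG}(x)$ acts on $\Theta(x)$. The stabilizer of $[y]$ is the image of $C_G(y)$, and the stabilizer of $\bar g\bP$ is $C_{\bG}(x)\cap\bar g\bP\bar g^{-1}$.

The use of acyclicity to locate torsion goes back to J.-P.~Serre (see \cite{Hu}). For the homology of Dehn fillings in general, see \cite{PS}.

\begin{lem}\label{tree}
The graph $\Theta(x)$ is a nonempty tree.
\end{lem}

\begin{proof}
Let $Z$ be as in Lemma~\ref{rips}, and let $T$ be a tree on which $P$ acts without inversions and with finite stabilizers. Finite subgroups have contractible fixed sets in $Z$, so there is a $P$-equivariant cellular map $T\to Z$. Using its $G$-translates, attach to $Z$ one copy of the cone over $T$ for each coset $gP$. Let $W$ be the quotient of the resulting complex by $K$. It is a finite-dimensional $\bG$-CW complex, obtained from $Z/K$ by attaching one cone over $T/N$ for each coset $\bar g\bP$.

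The groups $K$ and $N$ are torsion-free, so they act freely on $Z$ and $T$. Hence $Z/K$ and $T/N$ are classifying spaces for $K$ and $N$. By Lemma~\ref{fill}(2), the attaching maps induce an isomorphism
\[
\bigoplus_{\bG/\bP}\widetilde H_*(T/N)\longrightarrow \widetilde H_*(Z/K).
\]
Thus $W$ is acyclic, and by Lemma~\ref{smith} the set $W^x$ has the $\mathbb F_r$-homology of a point.

We now describe $W^x$. A point $Kz$ of $Z/K$ is fixed by $x$ if and only if some preimage $y$ of $x$ fixes $z$. For a given $z$ this preimage is unique, because $K$ acts freely. For the same reason $y^r=1$, so $y$ is a lift. Therefore $(Z/K)^x$ is the disjoint union of the images of the sets $Z^y$, one for each class $[y]$. Each of these images is nonempty and connected.

The cone indexed by $\bar g\bP$ contains a fixed point outside $Z/K$ if and only if $x\in\bar g\bP\bar g^{-1}$. In that case its fixed set is the cone over the fixed set of its base. Apply the previous paragraph to the copy of $T$ in place of $Z$. We see that the components of the fixed set of the base correspond to the $gNg^{-1}$-classes of lifts $y\in gPg^{-1}$. The component corresponding to $y$ is attached to the image of $Z^y$.

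Collapse the image of each $Z^y$ to a point, and project the cone over each of the above components onto a segment. This defines a map $W^x\to\Theta(x)$. All the collapsed sets are connected, so the map has a section up to homotopy and is onto in homology. Hence $\Theta(x)$ has the $\mathbb F_r$-homology of a point.
\end{proof}

\begin{lem}\label{star}
Suppose that $P$ is malnormal in $G$, or that $P$ has no elements of order $r$. Then exactly one of the following holds.
\begin{enumerate}
\item There is a unique coset $\bar g\bP$ with $x\in\bar g\bP\bar g^{-1}$, and $C_{\bG}(x)\le\bar g\bP\bar g^{-1}$.
\item The element $x$ is not conjugate to an element of $\bP$. It has a lift $y$, all its lifts are conjugate under $K$, and $C_{\bG}(x)$ is the image of $C_G(y)$.
\end{enumerate}
If $P$ has no elements of order $r$ and $x$ has a lift, then \textup{(2)} holds.
\end{lem}

\begin{proof}
Under either hypothesis, a lift lies in $gPg^{-1}$ for at most one coset $gP$. So a vertex of the first kind has at most one neighbour. Since $\Theta(x)$ is connected, it has at most one vertex of the second kind. If there is one, it is fixed by $C_{\bG}(x)$, and (1) holds. If there is none, then $\Theta(x)$ is a single vertex of the first kind, and (2) holds. Finally, if $P$ has no elements of order $r$, then $\Theta(x)$ has no edges and so is a single vertex.
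\end{proof}

\section{Admissible groups}\label{s4}

From now on $S$ and $p$ are fixed. Write $S=\bigcup_{k\ge1}S_k$, where $1\ne S_1\le S_2\le\cdots$ are finite and $S_{k+1}=\langle S_k,s_k\rangle$ for some $s_k\in S$. If $S$ is finite, take $S_k=S$ and $s_k=1$. Each $S_k$ has exactly one involution.

A triple $(G,C,\rho)$ is \emph{admissible of level $k$} if $G$ is a non-elementary hyperbolic group, $C\le G$ is a finite subgroup, and the following conditions hold.
\begin{enumerate}
\item[(A1)] The map $\rho\colon C\to S_k$ is an epimorphism whose kernel is a $p$-group, and $C$ has a central involution $i$.
\item[(A2)] The subgroup $C$ is malnormal in $G$.
\item[(A3)] Every element of prime order in $G$ has finite centralizer, and either is conjugate to $i$ or has order $p$.
\end{enumerate}
The involution $i$ lies in every Sylow $2$-subgroup of $C$, and these subgroups are isomorphic to $S_k$. So $i$ is the only involution of $C$. By (A2), $C_G(c)\le C$ for all $c\in C\setminus\{1\}$, and in particular $C_G(i)=C$.

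An epimorphism $G\to G'$ is called \emph{admissible} if there is an admissible triple $(G',C',\rho')$ of level $k'\ge k$ such that $C$ maps injectively into $C'$ and $\rho'$ extends $\rho$. We then identify $C$ with its image.

In the rest of this section and in Section~\ref{s5}, $(G,C,\rho)$ is admissible of level $k$.

\begin{lem}\label{elem}
No infinite subgroup of $G$ normalizes a nontrivial finite subgroup. Every infinite elementary subgroup of $G$ is infinite cyclic or infinite dihedral, and every nontrivial normal subgroup of $G$ is non-elementary.
\end{lem}

\begin{proof}
If an infinite subgroup normalizes a finite subgroup $F\ne1$, then an element of prime order in $F$ has infinite centralizer. This contradicts (A3). An infinite elementary group has a finite normal subgroup with infinite cyclic or infinite dihedral quotient, which gives the second assertion. An elementary normal subgroup of $G$ is finite, and hence trivial.
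\end{proof}

\begin{lem}\label{onto}
For every non-elementary subgroup $H\le G$ there is an admissible epimorphism $G\to G'$ that maps $H$ onto $G'$, with $C'=C$ and $k'=k$.
\end{lem}

\begin{proof}
Let $M$ consist of $C$ and of representatives of the conjugacy classes of elements of finite order. By Lemma~\ref{elem} we may apply Lemma~\ref{olsh} to $H$ and $M$. The resulting map $\varepsilon$ is injective on $M$, so it preserves the order of every element of finite order. By items (3) and (4) of Lemma~\ref{olsh}, condition (A3) passes to $G'$. Condition (A1) is unchanged.

Suppose that $hch^{-1}=c'$, where $h\in G'$ and $c,c'\in C\setminus\{1\}$. By Lemma~\ref{olsh}(2), $c$ and $c'$ are conjugate in $G$, and hence in $C$ by (A2). Therefore $h\in C\cdot C_{G'}(c)$. By Lemma~\ref{olsh}(3), $C_{G'}(c)\le C$. Thus $h\in C$, and (A2) holds in $G'$.
\end{proof}

\begin{lem}\label{cyc}
Let $P$ be an infinite cyclic maximal elementary subgroup of $G$. There is an admissible epimorphism $G\to G'$ under which $P$ has finite image, with $C'=C$ and $k'=k$.
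\end{lem}

\begin{proof}
Let $N$ be a deep subgroup of $p$-power index in $P$, and put $G'=\bG$. The kernel $K$ is torsion-free, so $C$ embeds in $\bG$ and (A1) holds.

Let $x\in\bG$ have prime order. Since $P$ is torsion-free, Lemma~\ref{star} applies. In its first case, $x$ has order $p$ and its centralizer lies in a conjugate of the finite group $\bP$. In its second case, (A3) for $x$ follows from (A3) for a lift of $x$.

Suppose that $C\cap\bar hC\bar h^{-1}\ne1$ in $\bG$, and take an element $x$ of prime order in this intersection. It has a lift in $C$ and a lift in $hCh^{-1}$. By Lemma~\ref{star} they are conjugate under $K$. Hence $C\cap(\kappa h)C(\kappa h)^{-1}\ne1$ in $G$ for some $\kappa\in K$. By (A2), $\kappa h\in C$, and so $\bar h\in C$.
\end{proof}

\section{Dihedral subgroups and the centralizer of the involution}\label{s5}

Let $P$ be an infinite dihedral maximal elementary subgroup of $G$. Replacing $P$ by a conjugate, we assume by (A3) that $i\in P$. Let $\langle a\rangle$ be the cyclic subgroup of index $2$ in $P$. Choose a power $n>1$ of $p$ so large that $N=\langle a^n\rangle$ is deep, and use the notation of Section~\ref{s3}. Then $\bP$ is dihedral of order $2n$. The group $C$ embeds in $\bG$, and we keep the letter $i$ for the image of the involution. Put
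\[
D=C_{\bG}(i).
\]

\begin{lem}\label{prime}
\begin{enumerate}
\item Every element of odd prime order in $\bG$ has order $p$ and finite centralizer. If it lies in $C$, then so does its centralizer.
\item Every involution of $\bG$ is conjugate to $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $P$ has no elements of odd prime order, so Lemma~\ref{star} applies. In its first case the element has order $p$ and its centralizer lies in a conjugate of $\bP$. In its second case we use (A3) for a lift. An element of $C$ has a lift $y\in C$, so it falls under the second case, and $C_G(y)\le C$.

(2) Let $x$ be an involution. By Lemma~\ref{tree}, the graph $\Theta(x)$ has a vertex. If $x$ has a lift, we apply (A3). Otherwise $x$ is conjugate to an involution of $\bP$. All involutions of $\bP$ are conjugate to $i$, because $n$ is odd.
\end{proof}

\begin{lem}\label{hnn}
The group $D$ is the HNN extension $\langle\, C,w\mid wiw^{-1}=i\,\rangle$. In particular, $i$ is the only involution of $D$, and $\bG$ contains no four-groups.
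\end{lem}

\begin{proof}
Consider the action of $D$ on the tree $\Theta(i)$.

Every lift of $i$ has the form $gig^{-1}$ by (A3), and then $\bar g\in D$. So $D$ is transitive on the vertices of the first kind. The stabilizer of $[i]$ is the image of $C_G(i)$, that is, $C$.

Suppose that $i\in\bar g\bP\bar g^{-1}$. The involutions of $\bP$ form a single conjugacy class of $\bP$, so the coset $\bar g\bP$ contains an element of $D$. Thus $D$ is also transitive on the vertices of the second kind. The stabilizer of the vertex $\bP$ is $C_{\bP}(i)=\langle i\rangle$.

The lifts of $i$ that lie in $P$ are the elements $ia^{nm}$, $m\in\mathbb Z$. Conjugation by $a^n$ changes $m$ by $2$, so they form two $N$-classes, distinguished by the parity of $m$. Conjugation by $i$ replaces $m$ by $-m$ and preserves both classes. Hence the vertex $\bP$ has valence $2$, and its stabilizer fixes both edges at it.

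Erase the vertices of the second kind, joining the two edges at each of them into one. We get a tree on which $D$ acts without inversions, with one orbit of vertices and one orbit of edges. The vertex group is $C$ and the edge group is $\langle i\rangle$. Since $i$ is central in $D$, Bass--Serre theory gives the required presentation.

Every element of finite order in $D$ is conjugate in $D$ to an element of $C$, so $i$ is the only involution of $D$. By Lemma~\ref{prime}(2), a four-group in $\bG$ would be conjugate to a subgroup of $D$, which is impossible.
\end{proof}

\begin{lem}\label{maln}
The subgroup $D$ is a proper, infinite, virtually free, quasiconvex and malnormal subgroup of $\bG$.
\end{lem}

\begin{proof}
It is proper because $\bP$ contains an involution other than $i$. It is infinite and virtually free by Lemma~\ref{hnn}, and it is quasiconvex because it is a centralizer.

Let $h\notin D$, so that $j=hih^{-1}\ne i$. Suppose that some $y\ne1$ lies in $D\cap hDh^{-1}$, that is, commutes with both $i$ and $j$. Passing to a power, we may assume that the order of $y$ is prime or infinite.

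\textit{Case 1: $y$ is an involution.} By Lemma~\ref{hnn}, $y=i$ and $y=j$, a contradiction.

\textit{Case 2: $y$ has odd prime order.} Conjugating $y$ and $j$ by an element of $D$, we may assume that $y\in C$. By Lemma~\ref{prime}(1), $j\in C$. Hence $j=i$, a contradiction.

\textit{Case 3: $y$ has infinite order.} The group $C_{\bG}(y)$ is virtually cyclic and has infinite centre. So it is finite-by-cyclic, and its elements of finite order form a finite subgroup. Therefore $\langle i,j\rangle$ is a finite dihedral group. It contains no four-group, so $ij$ has odd order greater than $1$. Some power of $ij$ has odd prime order and commutes with $y$. This contradicts Lemma~\ref{prime}(1).
\end{proof}

The group $\bG$ is not admissible, since $D$ is infinite. A second filling restores admissibility, and here we use a rule similar to that of \cite{At}.

\begin{lem}\label{dih}
There is an admissible epimorphism $G\to G'$ under which $P$ has finite image, with $k'=k+1$.
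\end{lem}

\begin{proof}
The element $\rho(i)$ is the unique involution of $S$, so it commutes with $s_k$. By Lemma~\ref{hnn}, $\rho$ extends to an epimorphism
\[
\widehat\rho\colon D\to S_{k+1},\qquad \widehat\rho(w)=s_k.
\]
Its kernel $D_0$ has finite index in $D$. It acts on the Bass--Serre tree of $D$ with trivial edge stabilizers, and its vertex stabilizers are conjugates of the $p$-group $\ker\rho$. So $D_0$ is a free product of finitely many finite $p$-groups and a free group of finite rank. Such a group is residually a finite $p$-group \cite{Gr}.

Put $D_{t+1}=D_t^{\,p}[D_t,D_t]$ for $t\ge0$. The subgroups $D_t$ are normal in $D$, have $p$-power index in $D_0$, and intersect trivially. By Lemma~\ref{maln}, Lemma~\ref{fill} applies to the pair $(\bG,D)$. Choose $t$ so large that $D_t$ is deep for this pair and $D_t\cap C=1$. Then $D_t$ is torsion-free. Let $G'$ be the quotient of $\bG$ by the normal closure of $D_t$. It is non-elementary and hyperbolic, and it contains the finite group $C'=D/D_t$.

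The group $C$ embeds in $C'$, and $i$ is a central involution of $C'$. The map $\widehat\rho$ induces an epimorphism $\rho'\colon C'\to S_{k+1}$ that extends $\rho$. Its kernel is the $p$-group $D_0/D_t$. This proves (A1).

Since $D$ is malnormal in $\bG$, Lemma~\ref{star} applies to this second filling and to every element $x\in G'$ of prime order. It shows that $x\in gC'g^{-1}$ for at most one coset $gC'$. As $C'$ is finite, (A2) follows.

It remains to check (A3). If $x$ is conjugate to an element of $C'$, then its centralizer is finite by Lemma~\ref{star}(1), and $x$ has order $p$ or is conjugate to $i$. Otherwise $x$ has a lift $y\in\bG$, and $C_{G'}(x)$ is the image of $C_{\bG}(y)$. The lift $y$ is not conjugate to an element of $D$, so by Lemma~\ref{prime}(2) it is not an involution. By Lemma~\ref{prime}(1), it has order $p$ and finite centralizer. The same is then true of $x$.
\end{proof}

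\section{Construction of the periodic group}\label{s6}

Start with the free product $G_0=S_1*\mathbb Z/p\mathbb Z$, the subgroup $C_0=S_1$ and the identity map $\rho_0$. This triple is admissible of level $1$: the free factors are malnormal, and every element of finite order is conjugate into one of them.

Apply Lemma~\ref{onto} to a free subgroup of rank $2$ in $G_0$. This gives an admissible triple $(G_1,C_1,\rho_1)$ in which $G_1$ has two generators. Let $X_1,X_2,\ldots$ be the list of all finite subsets of $G_1$. Given $(G_t,C_t,\rho_t)$ with $t\ge1$, we obtain $(G_{t+1},C_{t+1},\rho_{t+1})$ in two moves.

\begin{enumerate}
\item[(a)] Let $H$ be the subgroup generated by the image of $X_t$ in $G_t$. If $H$ is finite, do nothing. If $H$ is non-elementary, apply Lemma~\ref{onto} to $H$. If $H$ is infinite and elementary, let $P$ be the maximal elementary subgroup containing it. By Lemma~\ref{elem}, $P$ is cyclic or dihedral, and we apply Lemma~\ref{cyc} or Lemma~\ref{dih} accordingly.
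\item[(b)] In the group just obtained, consider the normal closure of the image of $X_t$. If it is nontrivial, then it is non-elementary by Lemma~\ref{elem}, and we apply Lemma~\ref{onto} to it.
\end{enumerate}

Let $G$ be the direct limit of the epimorphisms $G_1\to G_2\to\cdots$. We have $C_1\le C_2\le\cdots$, and each $C_t$ embeds in all later groups, hence in $G$. Put
\[
C=\bigcup_t C_t\le G,
\]
and let $\rho\colon C\to S$ be the homomorphism that extends all the $\rho_t$.

\begin{lem}\label{limit}
The group $G$ is infinite, two-generator, periodic and simple. Every finitely generated subgroup of $G$ is finite or equal to $G$.
\end{lem}

\begin{proof}
The group $G$ is a quotient of $G_1$, so it has two generators. If it were finite, it would be finitely presented, and hence equal to some $G_t$. But every $G_t$ is infinite.

After move (a) at step $t$, the image of $X_t$ generates a finite subgroup or the whole group. This remains true in $G$. If $X_t$ has one element, then $H$ is elementary, so its image is finite. Thus $G$ is periodic.

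After move (b), the normal closure of the image of $X_t$ is trivial or is the whole group. This also remains true in $G$, so $G$ is simple.
\end{proof}

\section{Proof of Theorem~\ref{struct}}\label{s7}

\begin{proof}[Proof of Theorem~\ref{struct}]
Let $G$ be the group of Section~\ref{s6}. Item~4 follows from Lemma~\ref{limit}.

Every relation that holds in $G$ already holds in some $G_t$. In particular, an element of prime order $r$ in $G$ is the image of an element of order $r$ in some $G_t$. By (A3), it is conjugate to $i$ or has order $p$. This proves item~1.

Similarly, a relation $gcg^{-1}=c'$ with $g\in G$ and $c,c'\in C\setminus\{1\}$ holds in some $G_t$ with $c,c'\in C_t$. Then $g\in C_t$ by (A2). So $C$ is malnormal in $G$. Since $i$ is central in $C$, it follows that $C=C_G(i)$.

An element of even order commutes with an involution, and so is conjugate to an element of $C$. An element of odd order is a $p$-element. This proves item~3.

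The group $G$ is periodic and not locally finite, so $C$ is infinite by Shunkov's theorem \cite{Sh}. The subgroup $C_t$ changes only when Lemma~\ref{dih} is applied. Hence that lemma is applied infinitely often, the levels tend to infinity, and $\rho(C)=S$. The kernel $O$ of $\rho$ is the union of the finite $p$-groups $\ker\rho_t$. Choose Sylow $2$-subgroups $T_t$ of $C_t$ with $T_1\le T_2\le\cdots$. Then $\rho$ maps $\bigcup_tT_t$ isomorphically onto $S$. Therefore $C\cong O\rtimes S$, which completes item~2.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s8}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the same group $G$. It contains $S$ by item~2 of Theorem~\ref{struct}.

The only involution of $C$ is $i$, and all involutions of $G$ are conjugate. Hence $G$ contains no four-groups. Let $T\ne1$ be a $2$-subgroup of $G$. Two distinct involutions of $T$ would generate a finite noncyclic dihedral $2$-group, which contains a four-group. So $T$ has exactly one involution, and it is central in $T$. After conjugation we may assume that $T\le C$. Since $T\cap O=1$, the map $\rho$ embeds $T$ in $S$. In particular, $T$ is locally cyclic or generalized quaternion.

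The group $G$ is simple, nonabelian and contains an involution. Hence $O_{2'}(G)=1$ and the centre of $G$ is trivial.

Finally, a finite $2$-subgroup of $C$ lies in a Sylow $2$-subgroup of $C_t$ for every large $t$. These Sylow subgroups are isomorphic to groups $S_k$ with $k\to\infty$. If $S$ is finite, every Sylow $2$-subgroup of $G$ is therefore isomorphic to $S$. If $S$ is quasicyclic, every Sylow $2$-subgroup of $G$ is infinite and embeds in $S$, so it is again isomorphic to $S$.
\end{proof}

\begin{remark}
For $|S|=2$ the centralizer $C=\langle i\rangle\times O$ is locally nilpotent. Thus ``finite centralizer'' cannot be weakened to ``locally finite and locally nilpotent centralizer'' in Shunkov's theorem \cite{Sh}. The method has two limitations. It gives no bound on the orders of the $p$-elements. It also does not make $O$ trivial, so it does not settle Mazurov's Problem~15.54 in \cite{KN}, where the centralizer of the involution is itself required to be a locally cyclic $2$-group.
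\end{remark}

\end{document}
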